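\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\ra{\rightarrow}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\cI{{\mathcal I}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\fm{{\mathfrak m}}
\def\fo{{\mathfrak o}}
\def\fp{{\mathfrak p}}
\def\Gr{\mathrm{Gr}}
\def\Hom{\mathrm{Hom}}

\title[Fixed points and liaison]{Fixed points of automorphisms of prime order and equivariant liaison}
\author{Claude}
\date{Autonomous unpublished manuscript}

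\begin{document}

\begin{abstract}
We determine which collections of tangent representations occur for automorphisms of prime order, with isolated fixed points, of smooth irreducible projective varieties. The only constraint is the integrality in the holomorphic Lefschetz formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $p$ be a prime,
$$
G=\bZ/p\bZ, \qquad \zeta=e^{2\pi \sqrt{-1}/p},
$$
and let $n\ge 1$. All schemes are over $\bC$. By a {\em symbol} we mean an unordered $n$-tuple
$$
[a_1,\ldots,a_n], \quad a_j\in \bF_p^\times.
$$
We identify it with the representation in which the generator of $G$ has eigenvalues $\zeta^{a_1},\ldots,\zeta^{a_n}$. We are interested in finite sums of symbols, with repetitions allowed,
\begin{equation}
\label{eqn:D}
D=\sum_{i=1}^r\, [a_{i1},\ldots,a_{in}], \qquad r\ge 0,
\end{equation}
and in the following condition on such a sum:
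\begin{itemize}
\item[(I)] for every symmetric polynomial $f\in \bZ[z_1,\ldots,z_n]$,
$$
\sum_{i=1}^r \frac{f(\zeta^{a_{i1}},\ldots,\zeta^{a_{in}})}{(1-\zeta^{a_{i1}})\cdots(1-\zeta^{a_{in}})}\ \in\ \bZ[\zeta].
$$
\end{itemize}

\begin{exam}
\label{exam:first}
If the $r$ symbols are all equal, which is automatic for $p=2$, then (I) says that $r$ is divisible by
$$
p^{\lceil n/(p-1)\rceil}.
$$
For $p>n$, condition (I) is a system of equations over $\bF_p$, see Proposition~\ref{prop:large}. For $n=1$ it reads $\sum_i 1/a_{i1}=0$, and for $n=2$, $p\ge 3$, it reads
$$
\sum_i \frac{1}{a_{i1}a_{i2}}=\sum_i \frac{a_{i1}+a_{i2}}{a_{i1}a_{i2}}=0.
$$
\end{exam}

Suppose that $G$ acts on a smooth projective variety $X$ of dimension $n$ with finitely many fixed points. The tangent space at each of them is a symbol, and we put
$$
\delta(X):=\sum_{x\in X^G} [T_xX].
$$
The same definition applies to actions on closed almost complex manifolds. The {\em realization problem} asks which sums \eqref{eqn:D} are of the form $\delta(X)$. For curves, the answer is given by the Riemann existence theorem. For stably almost complex manifolds, the problem goes back to Conner and Floyd and was solved by bordism theory. We solve it for projective varieties.

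\begin{theo}
\label{thm:main}
For every prime $p$, every $n\ge 1$, and every $D$ as in \eqref{eqn:D}, the following are equivalent:
\begin{enumerate}
\item $D=\delta(X)$ for a smooth irreducible projective $G$-variety $X$ of dimension $n$;
\item $D=\delta(X)$ for a closed almost complex $G$-manifold $X$ of real dimension $2n$, not necessarily connected;
\item $D$ satisfies {\rm (I)}.
\end{enumerate}
In {\rm (1)}, one can choose $X$ with ample canonical class.
\end{theo}

An action of $\bC^\times$ on a smooth projective $n$-fold has at least $n+1$ fixed points. For finite groups the situation is different.

\begin{coro}
\label{coro:two}
Let $n\ge 1$.
\begin{enumerate}
\item For every prime $p\equiv 1 \pmod{2n}$, some smooth irreducible projective $n$-fold has an automorphism of order $p$ with exactly two fixed points.
\item For all sufficiently large primes $p$, an integer $r\ge 0$ is the number of fixed points of an automorphism of order $p$ of a smooth irreducible projective $n$-fold if and only if $r\neq 1$.
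\end{enumerate}
\end{coro}

The necessity of (I) comes from the fixed point formulas of Atiyah--Bott and Atiyah--Singer \cite{AB68}, \cite{AS68}. For the topological realization problem we refer to Conner--Floyd \cite{CF64}, Novikov \cite{Nov68}, and tom Dieck \cite{tD70}, \cite{tD74}; a realization theorem for locally linear actions on four-manifolds is due to Edmonds and Ewing \cite{EE92}. In algebraic geometry, Haution \cite{Hau16} obtained restrictions on fixed loci over arbitrary fields, and in particular excluded a single fixed point. We are not aware of an earlier converse for projective varieties of dimension $n\ge 2$.

The difficulty lies in subtraction. A topologist can reverse an orientation and then remove two opposite fixed points by a connected sum. Neither operation exists for varieties. Our substitute is a double liaison, in the sense of Peskine and Szpiro \cite{PS74}, carried out by general invariant hypersurfaces, as in the Godeaux--Serre construction \cite{Ser58}. It applies to singular and even nonreduced schemes, provided that they are complete intersections at the fixed points. Once such schemes are allowed, the differences $\delta(X)-\delta(Y)$ form an ideal in a ring of Laurent polynomials, and this ideal can be compared with (I) using curves and the projective spaces $\bP^1,\ldots,\bP^{p-1}$. The role of these projective spaces, and the characteristic numbers that detect them, are familiar from $\bZ/p$-bordism, see \cite{CF64}, \cite{Kos76}, \cite{Pan99}.

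In Section~\ref{sect:lci} we introduce the relevant class of schemes. Section~\ref{sect:cancel} contains the cancellation theorem for fixed points. In Section~\ref{sect:filt} we compare two filtrations and prove Theorem~\ref{thm:main}. Corollary~\ref{coro:two} is proved in Section~\ref{sect:large}. We do not settle the case of composite order, see Question~\ref{ques:N}.

\section{Singular fixed points}
\label{sect:lci}

Let $\chi^a$ be the character sending the generator of $G$ to $\zeta^a$. A representation, or a virtual representation, is called {\em free} if the trivial character has multiplicity zero in it. On a projective $G$-scheme, $L$ will denote a very ample $G$-linearized line bundle such that $G$ acts trivially on the fibers of $L$ at the fixed points. The $p$-th power of any very ample linearized bundle has this property.

We begin with an equivariant form of Bertini's theorem.

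\begin{lemm}
\label{lemm:bertini}
Let $M$ be a projective $G$-scheme, $Z\subset M$ a closed $G$-stable subscheme, possibly empty, and $E$ an equivariant vector bundle of rank $e$. Put
$$
H:=H^0(M,\cI_Z\otimes E\otimes L^d)^G.
$$
For $d\gg 0$, the following holds.
\begin{itemize}
\item[(a)] For every fixed point $w\in Z$, the map
$$
H\ra (\cI_Z/\fm_w\cI_Z\otimes E_w)^G
$$
is surjective.
\item[(b)] For every fixed point $w\notin Z$, the $1$-jet map
$$
H\ra E_w^G\oplus \Hom_G(T_wM,E_w)
$$
is surjective. For every non-fixed point $w\notin Z$, the evaluation $H\ra E_w$ is surjective.
\item[(c)] Let $M^\circ\subset M\setminus (Z\cup M^G)$ be a smooth irreducible $G$-stable open subset of dimension $>e$. The zero scheme in $M^\circ$ of a general $s\in H$ is either empty, or smooth and irreducible of codimension $e$.
\end{itemize}
\end{lemm}

\begin{proof}
For $d\gg 0$ the sheaf $\cI_Z\otimes E\otimes L^d$ is globally generated. After a further increase of $d$, its sections take arbitrary values at any $2p$ points outside $Z$, and have arbitrary $1$-jets at any point outside $Z$. Since taking $G$-invariants is exact, we obtain (a) and (b). We also obtain that $H\ra E_w\oplus E_{w'}$ is surjective when $w,w'\in M^\circ$ lie in different orbits.

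The incidence scheme $\mathcal Z\subset H\times M^\circ$ is a vector bundle over $M^\circ$. Assume that it dominates $H$. By generic smoothness, it is smooth of relative dimension $m=\dim(M^\circ)-e>0$ over a dense open $H'\subset H$. The scheme $\mathcal Z\times_{H}\mathcal Z$ is then smooth over $H'$, of relative dimension $2m$. In this smooth scheme, the pairs of points in the same orbit form a subset of relative dimension $m$, hence a nowhere dense subset. Its complement is open in a vector bundle over an open subset of $M^\circ\times M^\circ$, and is irreducible. Thus the square of the generic fiber of $\mathcal Z\ra H$ is irreducible, so that this fiber is geometrically irreducible. This proves (c).
\end{proof}

Let $X$ be a projective $G$-scheme which is a local complete intersection at a fixed point $x$. Choose an equivariant embedding $X\subset W$, with $W$ smooth at $x$. The representation
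$$
N_x:=(\cI_X/\fm_x\cI_X)^\vee
$$
is the {\em normal space} of $X$ in $W$, and the virtual representation
\begin{equation}
\label{eqn:type}
\tau_x:=T_xW-N_x
\end{equation}
is the {\em type} of $x$. The type does not depend on $W$, being the Euler characteristic of the fiber of the tangent complex of $X$ at $x$. Its rank is the dimension of $X$ at $x$.

We say that $X$ is {\em admissible of dimension $n$} if, at every fixed point $x$,
\begin{itemize}
\item $X$ is a local complete intersection of dimension $n$,
\item the Zariski tangent space $T_xX$ and the type $\tau_x$ are free.
\end{itemize}
Here $n=0$ is allowed, and nothing is required away from the fixed points. Since each $T_xX$ is free, $X^G$ is finite.

Consider the graded ring
$$
\cR:=\bZ[t_a^{\pm 1}\,:\, a\in \bF_p^\times], \qquad \deg(t_a)=1.
$$
To a free virtual representation $\tau=\sum_a m_a\chi^a$ we attach the monomial $[\tau]=\prod_a t_a^{m_a}$. In particular, $[a_1,\ldots,a_n]=t_{a_1}\cdots t_{a_n}$. For admissible $X$ of dimension $n$, put
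$$
\delta(X):=\sum_{x\in X^G}[\tau_x]\ \in\ \cR_n.
$$
Disjoint unions of admissible schemes of the same dimension, and products of admissible schemes, are admissible; $\delta$ is additive and multiplicative. Let
$$
\Lambda:=\cR_0=\bZ[y_a^{\pm 1}\,:\, a\neq 1], \qquad y_a:=t_a/t_1,
$$
and define subgroups
$$
I_n:=\{\, t_1^{-n}(\delta(X)-\delta(Y))\,:\, X,Y \text{ admissible of dimension } n\,\}\subset \Lambda.
$$

\begin{exam}
\label{exam:curve}
Let $1\le e\le p-1$ and $ae\equiv 1\pmod p$. Consider the smooth projective model of the curve
$$
v^p=u^e(u-1)(u-2)\cdots(u-(p-e)),
$$
with the action $v\mapsto \zeta v$. The right side has degree $p$, so the action is free over $u=\infty$. There is one fixed point over each root. The function $v$ vanishes to order $e$ at the point over $0$, and to order $1$ at the others. Hence
$$
\delta=t_a+(p-e)t_1.
$$
Taking $e=1$ and changing the generator of $G$, we obtain for every $b\in\bF_p^\times$ a curve $C_b$ with $\delta(C_b)=p\,t_b$.
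\end{exam}

\begin{exam}
\label{exam:proj}
For $1\le j\le p-1$, let $G$ act on $\bP^j$ with weights $0,1,\ldots,j$. Then
$$
\delta(\bP^j)=\sum_{i=0}^j\ \prod_{0\le l\le j,\ l\neq i}t_{l-i}.
$$
In particular, $\delta(\bP^{p-1})=p\,t_1\cdots t_{p-1}$. We put
$$
\pi_j:=t_1^{-j}\delta(\bP^j) \quad \text{for } 1\le j\le p-2, \qquad \pi_{p-1}:=p.
$$
\end{exam}

Let $\fp\subset \Lambda$ be the kernel of the homomorphism
$$
\Lambda\ra \bF_p, \qquad y_a\mapsto a^{-1}.
$$

\begin{prop}
\label{prop:I}
The $I_n$ are ideals in $\Lambda$, and
$$
I_0=\Lambda, \quad I_mI_n\subset I_{m+n}, \quad I_{n+1}\subset I_n, \quad \fp\subset I_1, \quad \pi_j\in I_j.
$$
\end{prop}

\begin{proof}
Products give $I_mI_n\subset I_{m+n}$. Given $a,b\in\bF_p^\times$, choose $k\ge 1$ with $ka\equiv b \pmod p$. The zero scheme of the equivariant map
$$
\chi^a\ra\chi^b, \qquad z\mapsto z^k,
$$
is admissible of dimension $0$, with $\delta=t_a/t_b$. Hence $I_0=\Lambda$, and every $I_n$ is an ideal.

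Let $X$ be admissible of dimension $n+1$. Every irreducible component through a fixed point contains non-fixed points. By Lemma~\ref{lemm:bertini}(b), a general invariant section of $\chi\otimes L^d$ does not vanish identically on any such component. Since local complete intersections are Cohen--Macaulay, this section is a nonzerodivisor at each fixed point. It vanishes at all fixed points, because $\chi$ is free. Its zero scheme is therefore admissible of dimension $n$, with $\delta=t_1^{-1}\delta(X)$. This shows that $I_{n+1}\subset I_n$.

By Example~\ref{exam:curve}, $I_1$ contains $p$ and the elements $y_a-e$ with $ae\equiv 1 \pmod p$. These generate $\fp$. The last claim follows from Example~\ref{exam:proj}, since $t_1^{1-p}\delta(\bP^{p-1})$ is $p$ times a unit of $\Lambda$.
\end{proof}

\section{Cancellation}
\label{sect:cancel}

\begin{theo}
\label{thm:cancel}
Let $X$ and $Y$ be admissible of dimension $n\ge 1$, and assume that
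$$
\delta(X)-\delta(Y)=[V_1]+\cdots+[V_r], \qquad r\ge 1,
$$
where the $V_i$ are actual free representations. Then the right side equals $\delta(\tilde X)$, for some smooth irreducible projective $G$-variety $\tilde X$ of dimension $n$.
\end{theo}

The proof occupies this section. The monomials form a basis of $\cR$, so there is an injection $Y^G\hookrightarrow X^G$ which preserves types, and whose complement consists of points
$$
x_1,\ldots,x_r, \qquad \tau_{x_i}=V_i.
$$
From now on we regard $Y^G$ as a subset of $X^G$. We first place $X$ and $Y$ in a common variety, in such a way that all normal spaces at fixed points are the same.

\begin{prop}
\label{prop:ambient}
After changing $X$ and $Y$ outside neighborhoods of their fixed points, without creating new fixed points, one can find a free representation $Q\neq 0$, an irreducible projective $G$-variety $W$, and equivariant closed embeddings $X,Y\subset W$, agreeing on $Y^G$, such that
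\begin{itemize}
\item $\dim(W)=n+\dim(Q)$,
\item $W^G$ is finite and $W$ is smooth at every point of $W^G$,
\item $T_xW=\tau_x+Q$ for all $x\in X^G$.
\end{itemize}
\end{prop}

\begin{proof}
{\em Step 1: gluing.}
Let $Z$ be the pushout of $X$ and $Y$ along the finite reduced scheme $Y^G$; it exists since finite subsets of $X$ and $Y$ have affine neighborhoods \cite[Theorem 5.4]{Fer03}. It is a proper $G$-scheme, with $Z^G=X^G$. The Zariski tangent space $T_xZ$ at a fixed point is $T_xX$ or $T_xX\oplus T_xY$, hence free.

The line bundles $L$ on $X$ and $Y$ glue to a linearized line bundle on $Z$, which is ample because its restrictions to $X$ and $Y$ are. A power of it gives an equivariant embedding of $Z$ in a projective space $\bP$, under which the fixed points of $Z$ correspond to lines with trivial action. Thus the tangent space of $\bP$ is the same representation at all of these points:
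$$
T_x\bP\simeq U\oplus \bC^m, \qquad U \text{ free}, \quad x\in Z^G,
$$
with trivial action on $\bC^m$.

\medskip
\noindent
{\em Step 2: a map to a Grassmannian.}
The normal sheaves of $X$ and $Y$ in $\bP$ are locally free near the fixed points. By \eqref{eqn:type}, their fibers there are $U+\bC^m-\tau_x$. In particular, the two fibers at a point of $Y^G$ are isomorphic representations. Gluing, we obtain an equivariant vector bundle $\cN$ on a $G$-stable affine neighborhood $Z^\circ$ of $Z^G$, which we may take to be of dimension $n$.

Since $Z^\circ$ is affine, an equivariant homomorphism of equivariant vector bundles on $Z^\circ$ can be given arbitrary equivariant values at the fixed points. The invariant part of each $\cN_x$, $x\in Z^G$, has dimension $m$. After shrinking $Z^\circ$, we therefore find a subbundle $\cO^m\subset \cN$ spanned by invariant sections. The quotient bundle has free fibers $U-\tau_x$ at the fixed points. Let $U'$ be a free representation containing each of these fibers. Shrinking again, we embed $\cN/\cO^m$ as an equivariant subbundle of $U'\otimes\cO$. This defines an equivariant morphism
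$$
Z^\circ\ra \Gr:=\Gr(\dim(U)-n,\,U').
$$
Put $B:=\Gr\times\bP$. We replace $Z$ by the scheme-theoretic closure in $B$ of the graph of this morphism, and $X,Y$ by the closures of their parts over $Z^\circ$. Nothing changes over $Z^\circ$, and there are no fixed points over $Z\setminus Z^\circ$.

Let $\cS$ be the pullback to $B$ of the tautological subbundle. At every fixed point of $B$, its fiber is a subrepresentation of $U'$, and
$$
\cS_x=U-\tau_x, \qquad x\in Z^G.
$$

\medskip
\noindent
{\em Step 3: the variety $W$.}
Choose a free representation $Q\neq 0$ which contains $U'$, and such that
\begin{equation}
\label{eqn:room}
\tau_x+Q-T_xZ \quad\text{is an actual representation, for all } x\in Z^G.
\end{equation}
This is possible since $\tau_x$ and $T_xZ$ are free. Put $q:=\dim(Q)$. Let $C$ be a product of curves $C_b$ from Example~\ref{exam:curve} whose tangent space at every fixed point is $U\oplus Q$. Put
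$$
M:=B\times C, \qquad E:=\mathrm{pr}_B^*(T_B\oplus \cS),
$$
and embed $Z$ in $M$ using a fixed point of $C$. At every $w\in M^G$ we have
\begin{equation}
\label{eqn:diff}
T_wM-E_w=U+Q-\cS_w.
\end{equation}
This is an actual free representation, of dimension $n+q$. For $w=x\in Z^G$ it equals $\tau_x+Q$.

Let $s$ be a general invariant section of $\cI_Z\otimes E\otimes L^d$, with $d\gg 0$. We claim that the differential of $s$ is surjective at every fixed point at which $s$ vanishes. There are two cases.
\begin{itemize}
\item At $x\in Z^G$, Lemma~\ref{lemm:bertini}(a) shows that the differential is a general equivariant map $T_xM/T_xZ\ra E_x$. It is surjective by \eqref{eqn:room} and \eqref{eqn:diff}.
\item Let $F$ be a component of $M^G$ and $w\in F\setminus Z$. By \eqref{eqn:diff}, $\dim(E_w^G)=\dim(F)$, and there exist equivariant surjections $T_wM\ra E_w$. By Lemma~\ref{lemm:bertini}(b), the sections which vanish at $w$ with nonsurjective differential have codimension $>\dim(F)$. So a general section is not of this kind for any $w\in F\setminus Z$.
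\end{itemize}
It follows that the zero scheme of $s$ is smooth at each of its fixed points, with tangent space \eqref{eqn:diff}. This representation is free, so these points are finite in number.

Let $W$ be the closure of the zero locus of $s$ in $M\setminus(Z\cup M^G)$. Since $\dim(Z)=n<n+q$, the variety $W$ coincides with the zero scheme of $s$ near every fixed point of the latter. In particular, it is nonempty. By Lemma~\ref{lemm:bertini}(c), it is irreducible. It remains to replace $X$ and $Y$ by their intersections with $W$, which does not change them near the fixed points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Let $W$ and $Q$ be as in Proposition~\ref{prop:ambient}, let $q=\dim(Q)$, and let $W^{sm}$ be the smooth locus of $W$. By \eqref{eqn:type}, the normal space in $W$ of $X$, and that of $Y$, equals $Q$ at each of their fixed points. We perform two links. Note that every invariant section of $Q\otimes L^d$ vanishes on $W^G$, since $Q$ is free.

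\medskip
\noindent
{\em The first link.}
Let $s_1$ be a general invariant section of $\cI_X\otimes Q\otimes L^{d}$ on $W$, with $d\gg 0$, and let $Z_1$ be its zero scheme.

At $x\in X^G$, the section $s_1$ induces a general equivariant map
$$
Q^\vee\ra \cI_X/\fm_x\cI_X\simeq Q^\vee,
$$
by Lemma~\ref{lemm:bertini}(a). This map is an isomorphism, so $Z_1=X$ near $x$, by Nakayama's lemma.

Let $w\in W^G\setminus X^G$. Then $w\in Z_1\setminus X$. By Lemma~\ref{lemm:bertini}(c), applied to $W^{sm}\setminus(X\cup W^G)$, the scheme $Z_1$ has dimension at most $n$ near $w$. As it is cut out by $q$ equations, it is a local complete intersection of dimension $n$ at $w$, with normal space $Q$.

Let $X'$ be the scheme-theoretic closure of $Z_1\setminus X$. By the above, the fixed points of $X'$ are exactly the points of $W^G\setminus X^G$, and $X'=Z_1$ near each of them.

\medskip
\noindent
{\em The second link.}
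Put $Z':=X'\cup Y$. Its fixed points are the points of
$$
W^G\setminus\{x_1,\ldots,x_r\}.
$$
Near each of them, $Z'$ coincides with either $X'$ or $Y$. So it is a local complete intersection there, with normal space $Q$. Let $s_2$ be a general invariant section of $\cI_{Z'}\otimes Q\otimes L^{d'}$, with $d'\gg 0$, and let $Z_2$ be its zero scheme. Then:
\begin{itemize}
\item Near every fixed point of $Z'$ we have $Z_2=Z'$, by Lemma~\ref{lemm:bertini}(a), as before.
\item At $x_i$, the section $s_2$ vanishes. By Lemma~\ref{lemm:bertini}(b), its differential is a general equivariant map
$$
T_{x_i}W=V_i\oplus Q\ra Q,
$$
hence surjective. Thus $Z_2$ is smooth at $x_i$, with tangent space $V_i$.
\end{itemize}
Let $X''$ be the closure of
$$
Z_2\cap\big(W^{sm}\setminus (Z'\cup W^G)\big).
$$
It contains no fixed point of $Z'$. Since $n\ge 1$, it coincides with $Z_2$ near $x_1,\ldots,x_r$. By Lemma~\ref{lemm:bertini}(c), it is irreducible of dimension $n$.

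Every projective $G$-variety has an equivariant projective resolution of singularities which is an isomorphism over the smooth locus; this follows from functorial resolution \cite[Theorem 3.36]{Kol07}. Let $\tilde X\ra X''$ be such a resolution. Fixed points map to fixed points, and $X''$ is smooth at all of its fixed points. Hence $\delta(\tilde X)=[V_1]+\cdots+[V_r]$.
\end{proof}

\section{Comparison of filtrations}
\label{sect:filt}

We now express (I) in terms of the ring $\Lambda$. Put
$$
\fo:=\bZ[\zeta], \qquad \varpi_a:=1-\zeta^a, \qquad \varpi:=\varpi_1.
$$
Recall that $\fo/\varpi\fo=\bF_p$, that $\varpi_a/\varpi$ is a unit congruent to $a$ modulo $\varpi$, and that $p/\varpi^{p-1}$ is a unit. Introduce variables
$$
b_k \quad\text{and}\quad c_k:=\varpi^kb_k, \qquad 1\le k\le p-2,
$$
both of {\em weight} $k$; for $p=2$ there are none. Define a ring homomorphism
$$
\Phi:\cR\ra \bQ(\zeta)[[b]], \qquad \Phi(t_a):=\frac{1+\sum_k \varpi_a^k\,b_k}{\varpi_a}.
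$$
The series $\varpi\Phi(t_a)$ is a unit of $\fo[[c]]$, and
\begin{equation}
\label{eqn:red}
\varpi\Phi(t_a)\equiv a^{-1}\Big(1+\sum_k a^kc_k\Big) \pmod{\varpi\fo[[c]]}.
\end{equation}
In particular, $\Phi(\Lambda)\subset\fo[[c]]\subset\fo[[b]]$. We obtain a second decreasing filtration of $\Lambda$ by ideals,
$$
F_n:=\{\lambda\in\Lambda\,:\, \Phi(\lambda)\in\varpi^n\fo[[b]]\},
$$
with $F_mF_n\subset F_{m+n}$. By \eqref{eqn:red}, $F_1=\fp$.

\begin{lemm}
\label{lemm:IF}
If $D$ satisfies {\rm (I)}, then $t_1^{-n}D\in F_n$.
\end{lemm}

\begin{proof}
Each coefficient of $\Phi(D)$, as a polynomial in the $b_k$, is one of the sums in (I). Thus $\Phi(D)\in\fo[[b]]$, while $\Phi(t_1^{-n})\in\varpi^n\fo[[b]]$.
\end{proof}

\begin{lemm}
\label{lemm:lefschetz}
Let $X$ be a closed almost complex $G$-manifold with finitely many fixed points. Then $\delta(X)$ satisfies {\rm (I)}.
\end{lemm}

\begin{proof}
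Let $g$ be the generator of $G$ and $E$ a virtual equivariant complex vector bundle. By the fixed point formula \cite{AB68}, \cite{AS68}, the sum
$$
\sum_{x\in X^G}\frac{\mathrm{tr}(g\,|\,E_x)}{\det(1-g^{-1}\,|\,T_xX)}
$$
is the trace of $g$ on the index of the Dolbeault--Dirac operator twisted by $E$. It therefore lies in $\fo$. Take for $E$ an integral polynomial in the exterior powers of the cotangent bundle, and apply complex conjugation.
\end{proof}

In particular, $\pi_j\in F_j$ for $j\le p-2$, and clearly $\pi_{p-1}=p\in F_{p-1}$. We use two kinds of reduction modulo $\varpi$. The first is the ring homomorphism
$$
\bar\Phi:\Lambda\ra\fo[[c]]/\varpi\fo[[c]]=\bF_p[[c]].
$$
The second is the {\em leading form}
$$
\ell_n:F_n\ra\bF_p[[b]], \qquad \ell_n(\lambda):=\varpi^{-n}\Phi(\lambda) \bmod \varpi.
$$
It is additive, with kernel $F_{n+1}$, and $\ell_{m+n}(\lambda\mu)=\ell_m(\lambda)\ell_n(\mu)$. Let $\lambda\in F_n$, and write
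$$
\Phi(\lambda)=\sum_\alpha\gamma_\alpha c^\alpha=\sum_\alpha \gamma_\alpha\varpi^{|\alpha|}b^\alpha, \qquad \gamma_\alpha\in\fo,
$$
where $|\alpha|$ is the weight of the monomial. We see that:
\begin{itemize}
\item[(L1)] $\bar\Phi(\lambda)$ has no terms of weight $<n$;
\item[(L2)] $\ell_n(\lambda)$ has no terms of weight $>n$, and its coefficients in weight $n$ are those of $\bar\Phi(\lambda)$.
\end{itemize}

\begin{lemm}
\label{lemm:param}
For $1\le j\le p-2$, the coefficient of $c_j$ in $\bar\Phi(\pi_j)$ is $j+1\neq 0$. Consequently:
\begin{enumerate}
\item the linear parts of $\bar\Phi(\pi_1),\ldots,\bar\Phi(\pi_{p-2})$ are linearly independent;
\item $\fp=(\pi_1,\ldots,\pi_{p-1})+\fp^2$;
\item $\ell_1(\pi_1),\ldots,\ell_{p-2}(\pi_{p-2})$ are algebraically independent over $\bF_p$, and $\ell_{p-1}(\pi_{p-1})$ is a nonzero constant.
\end{enumerate}
\end{lemm}

\begin{proof}
By Example~\ref{exam:proj} and \eqref{eqn:red},
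$$
\Big(1+\sum_kc_k\Big)^{j}\,\bar\Phi(\pi_j)=\sum_{i=0}^j\ \prod_{l\neq i}\frac{1+\sum_k(l-i)^kc_k}{l-i}.
$$
By (L1), the first factor on the left does not affect the coefficient of $c_j$. This coefficient is therefore
$$
\sum_{l=0}^j\ \sum_{i=0}^j\frac{(l-i)^j}{\prod_{m\neq i}(m-i)}
=\sum_{l=0}^j\ \sum_{i=0}^j\frac{(i-l)^j}{\prod_{m\neq i}(i-m)}.
$$
By Lagrange interpolation, each inner sum is the leading coefficient of $(z-l)^j$, which is $1$. The total is $j+1$.

By (L1), the linear parts in (1) form a triangular matrix, and we have just seen that its diagonal entries are nonzero. This proves (1).

The space $\fp/(\fp^2+p\Lambda)$ has dimension $p-2$ over $\bF_p$. The linear part of $\bar\Phi$ is well defined on it. By (1), the classes of $\pi_1,\ldots,\pi_{p-2}$ form a basis, which gives (2).

Finally, (L2) shows that $\ell_j(\pi_j)$ is the sum of $(j+1)b_j$ and a polynomial in $b_1,\ldots,b_{j-1}$, while $\ell_{p-1}(p)$ is the residue of the unit $p/\varpi^{p-1}$. This gives (3).
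\end{proof}

Define the weight of a monomial $\pi^e=\pi_1^{e_1}\cdots\pi_{p-1}^{e_{p-1}}$ as $\sum_j je_j$. Let $\nu(n)$ be the number of exponents $e$ of weight $<n$.

\begin{prop}
\label{prop:comp}
For every $n\ge 1$ we have
$$
F_n\subset I_n \quad\text{and}\quad \#(\Lambda/F_n)\le p^{\nu(n)}.
$$
\end{prop}

\begin{proof}
Let $J_n$ be the ideal generated by $\fp^n$ and by the monomials $\pi^e$ of weight $\ge n$. By Proposition~\ref{prop:I} and the corresponding properties of the $F_n$,
$$
J_n\subset I_n\cap F_n.
$$
By Lemma~\ref{lemm:param}(2), the space $\fp^i/\fp^{i+1}$ is spanned over $\bF_p$ by the monomials $\pi^e$ with $\sum_j e_j=i$. Approximating successively modulo $\fp,\fp^2,\ldots,\fp^n$, and then discarding the monomials of weight $\ge n$, we can write any $\lambda\in\Lambda$ as
\begin{equation}
\label{eqn:digits}
\lambda\equiv\sum_{\text{weight}(e)<n}d_e\,\pi^e\pmod{J_n}, \qquad d_e\in\{0,\ldots,p-1\}.
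\end{equation}
This gives the bound on the index.

Suppose that $\lambda\in F_n$, so that the sum in \eqref{eqn:digits} also lies in $F_n$. If some $d_e$ is nonzero, let $m<n$ be the least weight for which this happens. Applying $\ell_m$, we obtain
$$
\sum_{\text{weight}(e)=m}d_e\prod_{j=1}^{p-1}\ell_j(\pi_j)^{e_j}=0.
$$
An exponent of weight $m$ is determined by $(e_1,\ldots,e_{p-2})$, so this contradicts Lemma~\ref{lemm:param}(3). Hence all $d_e$ vanish, and $\lambda\in J_n\subset I_n$.
\end{proof}

\begin{prop}
\label{prop:real}
Let $D$ be as in \eqref{eqn:D}, with $t_1^{-n}D\in F_n$. Then $D=\delta(X)$ for a smooth irreducible projective $G$-variety $X$ with ample canonical class.
\end{prop}

\begin{proof}
If $r=0$, take an abelian variety with a translation of order $p$. If $r\ge 1$, then $D$ is a difference of classes of admissible schemes, by Proposition~\ref{prop:comp}, and Theorem~\ref{thm:cancel} applies. In both cases we obtain a smooth irreducible projective $X_0$ with $\delta(X_0)=D$.

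To make the canonical class ample, we pass to a cover of degree $p+1$. Put $A:=\chi\otimes L^d$ on $X_0$, with $d\gg 0$. Let $h$ and $h'$ be general invariant sections of $A^p$ and $A^{p+1}$. In the total space of $A$, with tautological section $z$, consider the $G$-stable hypersurface
$$
X:=\{z^{p+1}+hz+h'=0\}.
$$
By Lemma~\ref{lemm:bertini}(b) and Bertini's theorem, $X$ is smooth over $X_0\setminus X_0^G$. At a fixed point $x$ we have $h(x)\neq 0$ and $h'(x)=0$. The fiber over $x$ thus consists of $p+1$ distinct points, so that the cover is \'etale there, and only the point $z=0$ is fixed. Hence $X$ is smooth and $\delta(X)=D$. It is connected, because the direct image of $\cO_X$ is $\bigoplus_{i=0}^pA^{-i}$. Its canonical bundle is the pullback of the ample bundle $K_{X_0}\otimes A^p$ under a finite morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (3) is Lemma~\ref{lemm:lefschetz}. Lemma~\ref{lemm:IF} and Proposition~\ref{prop:real} give (3) $\Rightarrow$ (1), together with the last assertion.
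\end{proof}

\begin{rema}
\label{rema:equiv}
The proof shows that the conditions of Theorem~\ref{thm:main} are also equivalent to $t_1^{-n}D\in F_n$.
\end{rema}

\section{Case $p>n$: congruences}
\label{sect:large}

\begin{prop}
\label{prop:large}
Assume that $p>n$. A sum $D$ as in \eqref{eqn:D} satisfies the conditions of Theorem~\ref{thm:main} if and only if
\begin{equation}
\label{eqn:cong}
\sum_{i=1}^r\frac{f(a_{i1},\ldots,a_{in})}{a_{i1}\cdots a_{in}}=0\quad\text{in }\bF_p
\end{equation}
for all symmetric polynomials $f$ over $\bF_p$ of degree $<n$.
\end{prop}

\begin{proof}
By (L1), $\bar\Phi$ induces a homomorphism
$$
\Lambda/F_n\ra\bF_p[[c]]/(\text{terms of weight}\ge n).
$$
It is surjective, by Lemma~\ref{lemm:param}(1). Since $n\le p-1$, no monomial $\pi^e$ of weight $<n$ involves $\pi_{p-1}$, so the target has $p^{\nu(n)}$ elements. By Proposition~\ref{prop:comp}, the homomorphism is bijective.

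By Remark~\ref{rema:equiv} and \eqref{eqn:red}, $D$ satisfies the conditions of Theorem~\ref{thm:main} if and only if
$$
\sum_{i=1}^r\ \prod_{j=1}^n\frac{1+\sum_ka_{ij}^k\,c_k}{a_{ij}}
$$
has no terms of weight $<n$. The coefficients of these terms are the sums \eqref{eqn:cong}, with $f$ running over all monomial symmetric polynomials of degree $<n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:two}]
Let $p>n$. Suppose that $h_1,\ldots,h_r\in\bF_p[z]$ are monic of degree $n$, have all their roots in $\bF_p^\times$, and differ only in their constant terms. Let the $i$-th symbol of $D$ consist of the roots of $h_i$. A symmetric polynomial of degree $<n$ takes the same value on all of these symbols. Thus \eqref{eqn:cong} reduces to the single equation
\begin{equation}
\label{eqn:const}
\sum_{i=1}^r\frac{1}{h_i(0)}=0.
\end{equation}
For $p\equiv 1\pmod{2n}$, the polynomials $z^n-1$ and $z^n+1$ split over $\bF_p$ and satisfy \eqref{eqn:const}. This proves (1).

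We turn to (2). The value $r=1$ is excluded by (I), with $f=1$, and $r=0$ is allowed. Since (I) is preserved under addition, it suffices to realize $r=2$ and $r=3$. For a monic polynomial $h$ and $\kappa\in\{-1,-1/2\}$, let $h^{[\kappa]}$ be obtained by multiplying the constant term by $\kappa$. The collections
$$
(h,\,h^{[-1]}) \quad\text{and}\quad (h,\,h,\,h^{[-1/2]})
$$
satisfy \eqref{eqn:const}. So we need, for each $\kappa$ and all large $p$, a polynomial $h$ with $h(0)\neq 0$ such that both $h$ and $h^{[\kappa]}$ split over $\bF_p$. This is clear for $n=1$; assume that $n\ge 2$.

In the space $\bA^n$ of monic polynomials, the discriminants of $h$ and of $h^{[\kappa]}$ define irreducible hypersurfaces, and these are distinct. Indeed, $h_0=z^{n-1}(z-1)$ has exactly one nonzero critical value $v$, so that $h_0-v$ has a multiple root and $h_0-\kappa v$ has none. Hence the intersection of the splitting fields of $h$ and $h^{[\kappa]}$ over $\bC(\bA^n)$ is unramified in codimension one. By purity of the branch locus and simple connectedness of $\bA^n$, it is trivial. The two Galois extensions are thus linearly disjoint.

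It follows that the variety over $\bQ$ which parametrizes polynomials $h$ with $h(0)\neq 0$ and with $h$, $h^{[\kappa]}$ separable, together with orderings of the roots of both, is geometrically irreducible. By the Lang--Weil estimate \cite{LW54}, it has points modulo all sufficiently large primes.
\end{proof}

The computation in Section~\ref{sect:filt} relies on the fact that $\pi_1,\ldots,\pi_{p-1}$ are local coordinates on $\Lambda$ at $\fp$. We do not know a replacement for them when the order of the group is composite.

\begin{ques}
\label{ques:N}
Let $\bZ/N\bZ$ act on a closed almost complex manifold of positive dimension, freely outside finitely many fixed points. Is there an action of the same kind on a smooth irreducible projective variety, with the same tangent representations at the fixed points?
\end{ques}

\end{document}
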